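\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Psl}{\slashed{P}}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\rank}{\mathop{\rm rank}}
\newcommand{\im}{\mathop{\rm im}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1.} }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.} }
\newcommand{\QED}{\hspace*{\fill}$\Box$\par\medskip}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf COVARIANT GAUGE FIXING IN THE\\ BATALIN-VILKOVISKY FORMALISM}\\[8mm]
{\bf ABSTRACT}
\end{center}
\begin{quote}
The Batalin-Vilkovisky (BV) formalism reduces gauge fixing to a choice of trivial variables and of a canonical transformation. It does not say whether this choice can be made covariantly. We give a necessary and sufficient condition, and construct a local gauge fermion whenever it holds. It always holds at a Poincar\'e invariant vacuum, also for infinitely reducible theories. For a massless particle or a pointlike string it holds precisely when the linearised extended action stays proper at zero momentum. Otherwise a gauge which is valid on the whole light cone preserves at most the rotation group.

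In $D\geq3$ dimensions the condition fails for every real action with finitely many classical fields which has physical anticommuting spinor modes of definite norm, at a solution invariant under the massless little group. The numbers of ghosts and trivial variables are unrestricted. This excludes a covariant gauge at such solutions for the Brink-Schwarz superparticle, for the Green-Schwarz superstring, and for all their finite modifications of this kind. For the two original actions, the propagator in any gauge determines a light-cone vector.
\end{quote}

\section{Introduction}

Perturbation theory for a gauge theory begins with a choice of gauge, and the most useful gauges keep Lorentz invariance manifest. For Yang-Mills theory and gravity they are easy to write down. For the Brink-Schwarz (BS) superparticle \cite{BS} and the Green-Schwarz (GS) superstring \cite{GS} they have been sought since the 1980s. The formalism of Batalin and Vilkovisky \cite{BV} makes the problem precise. As Van Proeyen explains in \cite{VP}, one adds trivial variables to the extended action and performs a canonical transformation, after which the kinetic operator should be invertible.

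That account leaves open whether this can be done covariantly. It notes that a suitable gauge fermion is not known to exist in general, and reports that none was found for the BS action. It suggests that the GS action has to be modified, as was done for the superparticle at the price of infinitely many classical fields \cite{BKVP}. Since trivial variables can be added without limit, no number of failed attempts decides these questions.

We decide them here. Theorem 1 is a general criterion, with an explicit gauge fermion. For massless solutions Theorem 2 turns it into a comparison of ranks, and shows that there are only two cases: either a Lorentz invariant gauge exists, or no non-compact group of Lorentz transformations can be kept. Theorems 3 and 4 read off the obstruction from the physical modes, so that they apply to any finite action proposed in place of the BS or GS action. Theorem 5 shows how the Lorentz group is broken for these two actions. The particle and the superparticle will serve as examples throughout.

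That the GS action has no covariant gauge was argued already by Bengtsson and Cederwall \cite{BC}. The usual form of the argument is that its first and second class constraints cannot be separated covariantly; see also \cite{Mik}. This concerns one action in its original variables. Kallosh found covariant gauges for $\kappa$-symmetry when the ground state is massive \cite{Kal}. In the massless case, the known covariant formulations use infinitely many fields \cite{BKVP,LS}, bilinear constraints \cite{Sie}, commuting spinors \cite{tw,GPP,Ber} or harmonics \cite{harm}. Getzler and Pohorence \cite{GP} patch light-cone gauges of the BS action together and obtain Lorentz invariance up to homotopy. To our knowledge, neither the criterion nor an obstruction valid for all trivial sectors and all finite actions has been given before. The tools are classical. The pyramid of trivial variables is that of \cite{BV}, and the view of the propagator as a contracting homotopy is standard \cite{Cos}. We also use Weyl's unitary trick, limits along one-parameter subgroups as in invariant theory, and the relation between signatures and norms of modes known from the theory of matrix polynomials \cite{GLR}.

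\section{Ingredients: gauges and propagators}

Our conventions are those of \cite{VP}. Fields $\Phi$ and antifields $\Phi^*$ live on a flat $d$-dimensional worldvolume, which in a field theory is space-time. We start from a minimal proper solution $S_{min}$ of the master equation. We add any solution $S_{triv}$ which depends only on new variables, and then perform any canonical transformation. A {\bf gauge} is the surface $\Phi^*=0$ in the final coordinates.

Let $z$ be a point of the gauge surface at which $S=S_{min}+S_{triv}$ is stationary. The minimal ghosts and antifields, and all anticommuting variables, are taken to vanish at $z$. The Hessian of $S$, with one index raised by the antibracket, is an operator $Q$ on the space $\cE$ of fluctuations, and $Q^2=0$. On the minimal variables it has the form
\begin{equation}
\cdots\longrightarrow C_2\xrightarrow{R_2}C_1\xrightarrow{R_1}C_0
\xrightarrow{R_0=K}C_{-1}\longrightarrow\cdots\label{complex}
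\end{equation}
Here $C_0$ contains the classical fields, $C_{-1}$ their antifields, and $C_s$ the ghosts of ghost number $s$. The operator $K$ is the Hessian of the classical action, and $R_1$ gives the gauge transformations. Commuting and anticommuting components do not mix at this order, and we treat them separately.

Until section 6 we suppose that the linearised action and gauge have constant coefficients. Derivatives are then replaced by $p=ik$, the $C_s$ stand for spaces of field components, and the $R_s$ are polynomial matrices. Properness means that
\begin{equation}
\ker R_s=\im R_{s+1}\qquad\mbox{for generic $p$ and all $s\geq0$}.\label{proper}
\end{equation}

Our example is the BS action
\begin{equation}
S_{cl}=\int dt\,\big(P\cdot\dot X-\half gP^2-\theta\Psl\dot\theta\big),\label{BSact}
\end{equation}
at the solution $X=Pt$, $g=1$, $\theta=0$, where $P$ is a constant forward null vector. The bosonic sector is that of the ordinary particle. Its quadratic Lagrangian and gauge transformation are
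\begin{equation}
\delta P\cdot\delta\dot X-\half(\delta P)^2-\delta g\,P\cdot\delta P\ ;\qquad
R_1c=(\delta X,\delta P,\delta g)=(cP,0,\dot c).\label{particle}
\end{equation}
In the spinor sector, at frequency $\omega$ and up to constant factors \cite{LRSVV},
\begin{equation}
K=\omega\Psl\ ;\qquad R_s=\Psl\quad(s\geq1).\label{spinor}
\end{equation}

Let $L\subset\cE$ be the tangent space of the gauge surface at $z$. The kinetic operator of the gauge fixed action is the map $L\to\cE/L$ induced by $Q$. We say that the gauge {\bf has propagators} at $z$ if this map is bijective. When there are infinitely many variables, we require only that $Q$, the linearised canonical transformations and their inverses are linear maps on one space of sequences. Formal transformations which are not invertible can change the cohomology \cite{BKVP}, and are not gauge fixings.

Symmetries are supposed to act separately on the minimal and on the new variables. A gauge is {\bf invariant} at $z$ under a symmetry which fixes both $z$ and $L$. Finally, a {\bf generalised inverse} of a linear map $R$ is a map $G$ with $RGR=R$.

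\st{Lemma 1} {\em If a gauge has propagators at $z$, then (\ref{complex}) is exact, and the gauge determines generalised inverses
\begin{equation}
R_sG_sR_s=R_s\qquad(s\geq0).\label{RGR}
\end{equation}
A symmetry which maps $(z,L)$ to $(z',L')$ maps $G_s$ to the corresponding $G'_s$.}

\pf Bijectivity means that $Q$ is injective on $L$ and that $\cE=L\oplus QL$. Define $h$ by $hl=0$ and $hQl=l$ for $l\in L$. On both summands
\begin{equation}
Qh+hQ=1.\label{homotopy}
\end{equation}
The operator $Q$ does not mix minimal and new variables. Hence the minimal block of $h$ satisfies (\ref{homotopy}) by itself. This gives exactness, and also $QhQ=Q$. The part of the last equation from $C_s$ to $C_{s-1}$ is (\ref{RGR}), where $G_s$ is the block of $h$ from $C_{s-1}$ to $C_s$. Only $Q$ and $L$ entered the definition of $h$, which gives the last statement. \QED

The block $G_0$ is the two-point function of the classical fields, and $KG_0K=K$ is a Ward identity from which the trivial variables have disappeared. One may also remove trivial sectors on the way, provided that each has its own covariant solution of (\ref{homotopy}), as algebraic sectors like $b^*\lambda$ and $\lambda^2$ do. One then adds that solution to $h$.

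\section{Construction of the gauge fermion}

In this section each $C_s$ is finite dimensional and (\ref{proper}) holds. The tower of ghosts may be infinite. We work over the field of real rational functions of $p$.

\subsection{The pyramid of trivial variables}

Write $\phi_{0,s}$ for the fluctuation in $C_s$. For $1\leq j\leq s$ add variables $\phi_{j,s}$ and $\pi_{j,s}$, with the term $\phi^*_{j,s}\pi_{j,s}$ in $S_{triv}$. They take values in $C_s$ for even $j$, and in its dual for odd $j$. Given differential operators $W_s:C_{s-1}\to C_s$ and $Z_s:C_s\to C_{s-1}$, we take the gauge $\Phi^*=\partial\Psi/\partial\Phi$ with
\begin{equation}
\Psi=\sum_{j\ {\rm even}}\langle\phi_{j+1,s+1},W_{s+1}\phi_{j,s}\rangle
+\sum_{j\ {\rm odd}}\langle\phi_{j,s},Z_{s+1}\phi_{j+1,s+1}\rangle .\label{Psi}
\end{equation}
The sums run over $0\leq j\leq s$, and the brackets include the worldvolume integral. Ghost numbers and statistics are fixed successively by requiring $\Psi$ to be fermionic, of ghost number $-1$. All new variables vanish at $z$.

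Suppose that there are decompositions $C_s=A_s\oplus B_s$ for $s\geq0$, such that
\begin{equation}
\begin{array}{ll}
W_{s+1}A_s=0,\qquad&W_{s+1}:B_s\to A_{s+1}\ \mbox{is bijective},\\
Z_{s+1}B_{s+1}=0,&Z_{s+1}:A_{s+1}\to B_s\ \mbox{is bijective}.
\end{array}\label{WZ}
\end{equation}

\st{Lemma 2} {\em If $K$ is non-degenerate on $A_0$, and $W_sR_s$ is invertible on $A_s$ for all $s\geq1$, then the gauge (\ref{Psi}) has propagators at $z$.}

\pf Let superscripts $a$ and $b$ denote the components in $A_s$ and $B_s$, or for odd $j$ the components dual to these. By (\ref{WZ}), the term $(j,s)$ of $\Psi$ is a non-degenerate pairing of $\phi^b_{j,s}$ with $\phi^a_{j+1,s+1}$.

The quadratic gauge fixed action is $\half\langle\phi_{0,0},K\phi_{0,0}\rangle+\delta\Psi$. Here $\delta\phi_{0,s}=R_{s+1}\phi_{0,s+1}$, and $\delta\phi_{j,s}=\pi_{j,s}$ for $j\geq1$. The variation of a term with $j\geq1$ pairs $\pi^b_{j,s}$ with $\phi^a_{j+1,s+1}$, and $\phi^b_{j,s}$ with $\pi^a_{j+1,s+1}$. It is non-degenerate in these four variables. Up to signs, the remaining terms form the blocks
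\begin{align*}
&\half\langle\phi_{0,0},K\phi_{0,0}\rangle+\langle\pi^a_{1,1},W_1\phi^b_{0,0}\rangle,\\
&\langle\phi^a_{1,s},W_sR_s\phi_{0,s}\rangle+\langle\pi^a_{1,s+1},W_{s+1}\phi^b_{0,s}\rangle\qquad(s\geq1).
\end{align*}
In each of them $\pi^a_{1,s+1}$ is a multiplier which eliminates $\phi^b_{0,s}$. What is left is non-degenerate by assumption. Every variable occurs in exactly one block, and every block is finite. The inverse therefore exists also for an infinite tower. \QED

\subsection{The criterion}

Let $H$ be a group of symmetries which fixes the classical solution. It acts linearly on the $C_s$, and linearly on the worldvolume, preserving the volume. We call $H$ reductive if it is Zariski dense in a complex reductive group $H_{\mathbb C}$ to which these actions extend. Compact groups and Lorentz groups are reductive.

\st{Theorem 1} {\em The following are equivalent.
\begin{enumerate}
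\item[(a)] Some $H$-invariant gauge has propagators which are rational in $p$.
\item[(b)] Every $R_s$ has a rational $H$-covariant generalised inverse.
\item[(c)] Some local $H$-invariant gauge fermion of the form (\ref{Psi}) has propagators.
\end{enumerate}
They hold whenever $H$ is reductive and preserves a non-degenerate metric on the worldvolume.}

\pf Clearly (c) implies (a), and (a) implies (b) by Lemma 1.

Assume (b). Then $\Pi_s=R_{s+1}G_{s+1}$ is a covariant projector onto $B_s=\im R_{s+1}=\ker R_s$. Put
\[
A_s=\ker\Pi_s\ ,\qquad Z_s=R_s\ ,\qquad W_s=f_s\,(1-\Pi_s)G_s\Pi_{s-1},
\]
where $f_s$ is the least common denominator of the entries of the matrix which it multiplies. That matrix vanishes on $A_{s-1}$, and on $B_{s-1}$ it is the inverse of $R_s:A_s\to B_{s-1}$. So (\ref{WZ}) holds, and $W_sR_s=f_s$ on $A_s$. Also $K$ is non-degenerate on $A_0$, which is a complement of its kernel. Hence Lemma 2 applies.

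The denominator of a covariant matrix transforms with a character of $H$. The terms of $\Psi$ form disjoint chains $(0,s),(1,s+1),\ldots$, each starting at a minimal field. We can therefore absorb these characters, one after the other, in the transformations of the new variables. Then $\Psi$ is invariant, which proves (c).

For the last statement, take any rational generalised inverse $G'/f$ of $R=R_s$, with $G'$ and $f$ polynomial. Let $U$ be a maximal compact subgroup of $H_{\mathbb C}$. Its image in $O(d,\mathbb C)$ is conjugate to a subgroup of $O(d,\mathbb R)$, so it preserves a real form $M$ of complex momentum space. For the Lorentz group of the worldvolume, $M$ consists of the Euclidean momenta. Let $\bar f$ be the polynomial which is complex conjugate to $f$ on $M$. Averaging $R(\bar fG')R=\bar ffR$ over $U$ gives
\[
RG''R=FR,
\]
with covariant polynomials $G''$ and $F$. Since $\bar ff\geq0$ on $M$, the average $F$ is not zero. As $U$ is Zariski dense, $G''/F$ is covariant under $H_{\mathbb C}$. Its real part satisfies (b). \QED

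Thus a local Lorentz invariant gauge fermion exists at every Poincar\'e invariant vacuum, whatever the gauge algebra and its reducibility. It may contain higher derivatives, and we make no claim about the position of the poles of the propagators.

\section{Massless solutions}

From now on the Lorentz group is $\Spin(1,D-1)$ with $D\geq3$. It acts linearly on the fields and trivially on the worldvolume. The little group of a null vector $P$ is generated by $\Spin(D-2)$ and by the null rotations, which form a group $\mathbb R^{D-2}$. It is not reductive, so the last statement of Theorem 1 does not apply.

By a {\bf massless solution} $z_P$ we mean a solution which is invariant under this little group, is polynomial in the worldvolume coordinates, and has a Hessian with constant coefficients. Its Lorentz transforms form a family over the forward light cone.

By a {\bf gauge on the cone}, at momentum $k$, we mean a gauge with propagators at a point over each $z_P$, such that the $G_s$ are continuous in $P$. Its symmetry group $\Gamma$ consists of the Lorentz transformations which permute these points and preserve the gauge.

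\subsection{Boost weights}

Choose a null vector $\bar P$ with $P\cdot\bar P=1$, in signature $(+,-,\ldots,-)$. Let $J$ generate the boost with $JP=P$ and $J\bar P=-\bar P$. We call the eigenvalues of $J$ weights. A tensor $T$ in a finite dimensional representation is {\bf regular} if all its components have weight $\geq0$. Its part of weight zero is then
\begin{equation}
T^{(0)}=\lim_{r\to\infty}e^{-rJ}\cdot T.\label{limit}
\end{equation}

The generator $N$ of a null rotation fixing $P$ is the raising operator of an $sl(2)$ which contains $J$. A tensor invariant under $e^N$ is annihilated by $N$, because $N$ is nilpotent. It is thus a sum of highest weight vectors, and is regular.

If $T$ is invariant under the whole little group, then $T^{(0)}$ is invariant under $\Spin(D-2)$ and is a singlet of each such $sl(2)$. Hence $T^{(0)}$ is Lorentz invariant. Since $e^{-rJ}P=e^{-r}P$, the operators $R_s^{(0)}$ at a massless solution are simply the limits of the $R_s$ for $P\to0$.

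\st{Lemma 3} {\em If a regular finite matrix $R$ has a regular generalised inverse $G$, then $\rank R^{(0)}=\rank R$.}

\pf The weight zero part of $RGR=R$ is $R^{(0)}G^{(0)}R^{(0)}=R^{(0)}$. So $GR$ and $G^{(0)}R^{(0)}$ are projectors, whose traces are $\rank R$ and $\rank R^{(0)}$. These traces are equal, because operators of non-zero weight are traceless. \QED

\st{Lemma 4} {\em Let $R_P$ be a Lorentz covariant family of finite matrices over the cone. Let $G_P$ be a continuous family of generalised inverses, covariant under a subgroup $\Gamma$ whose closure is not compact. Then $R_P$ has a regular generalised inverse.}

\pf Fix $P$, $\bar P$ and a unit vector $\epsilon$ orthogonal to both. By the Cartan decomposition, $\Gamma$ contains a sequence
\[
\Lambda_i=u_i\,e^{-r_iJ}\,u'_i\ ,\qquad r_i\to\infty,
\]
with $u_i$ and $u'_i$ in the compact group $\Spin(D-1)$. The vectors
\[
q_i=P+e^{-r_i}\bar P+\sqrt2\,e^{-r_i/2}\epsilon
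\]
are null, and $q_i\to P$ while $e^{-r_iJ}q_i\to\bar P$. Thus both $P_i={u'_i}^{-1}q_i$ and $\Lambda_iP_i$ stay in a compact subset of the cone.

Put $\hat G_i=u'_i\cdot G_{P_i}$, which is a generalised inverse of $R_{q_i}$. By continuity and covariance, both $\hat G_i$ and
\[
e^{-r_iJ}\cdot\hat G_i=u_i^{-1}\cdot G_{\Lambda_iP_i}
\]
are bounded. The components of $\hat G_i$ of negative weight must therefore tend to zero. A subsequence converges to a regular generalised inverse of $R_P$. \QED

\subsection{The limit of zero momentum}

\st{Theorem 2} {\em Let $z_P$ be a massless solution of a Lorentz invariant proper extended action, with finite dimensional $C_s$. The following are equivalent.
\begin{enumerate}
\item[(a)] The limits $R^{(0)}_s$ still satisfy the properness condition (\ref{proper}).
\item[(b)] Some local Lorentz invariant gauge fermion has propagators at all $z_P$, for almost all $k$.
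\item[(c)] Some gauge over $z_P$ is invariant under one non-trivial null rotation fixing $P$, and has propagators for one momentum $k$.
\item[(d)] For one momentum $k$, some gauge on the cone has a symmetry group whose closure is not compact.
\end{enumerate}}

\pf Assume (a). The $R_s^{(0)}$ are Lorentz invariant, and the Lorentz group is reductive. The proof of Theorem 1, applied to these matrices, gives Lorentz invariant $A_s$, $B_s$, $W_s$ and $Z_s=R^{(0)}_s$ which satisfy (\ref{WZ}).

We use this gauge fermion for the actual theory at $z_P$. On $A_0$ and $A_s$, the operators $K$ and $W_sR_s$ are regular, and their weight zero parts are invertible. An operator of strictly positive weight is nilpotent, so they are invertible themselves. Hence Lemma 2 applies.

Now multiply $W_1$ by a power of the time derivative which annihilates the polynomial $z_P$. This preserves the hypotheses of Lemma 2. It allows us to replace the fluctuation $\phi_{0,0}$ in (\ref{Psi}) by the classical field itself. Then $\Psi$ no longer refers to the solution, and is Lorentz invariant. The momenta to be excluded are the zeros of countably many polynomials, and by invariance they are the same for all $P$. This proves (b), which implies (c) and (d).

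Assume (c) or (d). By Lemma 1, at the given momentum
\[
\rank R_s+\rank R_{s+1}=\dim C_s .
\]
Each $R_s$ has a regular generalised inverse. In case (c) this follows from Lemma 1, and in case (d) from Lemmas 1 and 4. By Lemma 3, the same sum rule holds for the $R_s^{(0)}$ at that momentum. The generic ranks are at least as large, and $R^{(0)}_sR^{(0)}_{s+1}=0$ bounds their sum by $\dim C_s$. This gives (a). \QED

A subgroup of the Lorentz group with compact closure is conjugate to a subgroup of $\Spin(D-1)$. So if (a) fails, a gauge on the cone keeps at most the rotations.

For the particle (\ref{particle}), the limit $P\to0$ removes $\delta g$ from the Lagrangian. The transformation $\delta g=\dot c$ survives, so (a) holds, and $g=1$ is indeed a covariant gauge. In the spinor sector (\ref{spinor}) all the limits vanish, and (a) fails. The next section shows that a different classical action does not repair this.

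\section{Physical spinors}

We now use only $G_0$, so that nothing is assumed about the number of ghosts. Let $V$ be the complexified space of anticommuting classical fields which change sign under a rotation by $2\pi$. We suppose that $V$ is finite dimensional. If the solution is invariant under this rotation, $K$ does not mix $V$ with the other fields. We write $K$ for its block on $V$. The corresponding block of $G_0$ is a generalised inverse.

The $SL(2,\mathbb R)$ of a null rotation contains the rotation by $2\pi$ as its element $-1$. All weights in $V$ are therefore half-odd, and
\begin{equation}
V=V_{>0}\oplus V_{<0}.\label{Vpm}
\end{equation}

\subsection{The signature}

For a real action, $K$ is a Hermitian form at real momenta, once a conventional phase is removed. Fix the spatial momentum and consider $K(\omega)$. The solutions of frequency $\omega_0$ form the kernel of $K(\omega_0)$. The gauge modes are those which are limits of zero modes of $K(\omega)$ for $\omega\to\omega_0$, $\omega\neq\omega_0$. The quotient by them is the space of {\bf physical modes}.

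The norm of a physical mode $v$ is $v^\dagger K'(\omega_0)v$. This is the conserved symplectic form, whose inverse gives the anticommutators of the oscillators. In a theory without negative norm states it is definite. Let $n_+$ and $n_-$ count its positive and negative directions. For (\ref{spinor}) in $D=10$ there are eight physical modes at $\omega_0=0$, all of the same sign.

\st{Theorem 3} {\em Consider a real, local, Lorentz invariant action in $D\geq3$ with finite dimensional $V$. Take a solution, with a Hessian with constant coefficients, which is invariant under the rotation by $2\pi$ and under a non-trivial null rotation. Suppose that at some real frequency the norm of the physical modes is non-degenerate, with $n_+\neq n_-$.

Then there is an open interval of frequencies in which no gauge invariant under this null rotation has propagators. For a massless solution, the symmetry group of a gauge on the cone at such a frequency is conjugate to a subgroup of $\Spin(D-1)$.}

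\pf Let $\sigma(\omega)$ be the number of positive minus the number of negative eigenvalues of $K(\omega)$. We first show that $\sigma\neq0$ on an interval.

By Rellich's theorem \cite{Kato}, a Hermitian matrix which is analytic in a real parameter has analytic eigenvalues $\lambda_i(\omega)$ and analytic orthonormal eigenvectors $v_i(\omega)$. The $v_i(\omega_0)$ for which $\lambda_i$ vanishes identically span the gauge modes. The others with $\lambda_i(\omega_0)=0$ span the physical modes. Differentiating $v_i^\dagger Kv_j=\lambda_i\delta_{ij}$ shows that the norm on the kernel is $\lambda'_i(\omega_0)\delta_{ij}$. Hence
\begin{equation}
\sigma(\omega_0+0)-\sigma(\omega_0-0)=2(n_+-n_-)\neq0,\label{jump}
\end{equation}
and $\sigma\neq0$ on an interval on at least one side of $\omega_0$.

Suppose that, at a frequency in this interval, there is an invariant gauge, or a gauge on the cone whose symmetry group has non-compact closure. By Lemmas 1 and 4, $K$ has a regular generalised inverse. By Lemma 3, $\rank K^{(0)}=\rank K$.

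The forms $e^{-rJ}\cdot K$ are congruent to $K$ and converge to $K^{(0)}$. For large $r$ they have eigenvalues close to the non-zero eigenvalues of $K^{(0)}$. By the equality of ranks, they have no other non-zero eigenvalues. So $K^{(0)}$ has signature $\sigma$.

But $K^{(0)}$ is boost invariant, and pairs only opposite weights. Changing the sign of $V_{<0}$ in (\ref{Vpm}) is then a congruence from $K^{(0)}$ to $-K^{(0)}$. This gives $\sigma=0$, a contradiction. \QED

No counting of components enters this proof. It applies for any number of supersymmetries. In particular it covers the type IIA case, where the physical modes $8_s+8_c$ have the $\Spin(8)$ content of a Lorentz spinor.

\subsection{Complex actions}

One may try to escape by giving up reality of the action, or positivity of the norm. For the superparticle (\ref{BSact}) in ten dimensions this does not help.

\st{Theorem 4} {\em Consider a local Lorentz invariant worldline action in $D=10$, not necessarily real, with finite dimensional $V$. Suppose that at a massless solution some gauge is invariant under a non-trivial null rotation fixing $P$, and has propagators for almost all $\omega$. Then the representation $8_s$ of $\Spin(8)$ occurs an even number of times among the linearised solutions in $V$, modulo gauge transformations. The same holds for $8_c$.}

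\pf Now regard $K$ as a bilinear form. Let $M\otimes8_s$ be the part of $V$ of type $8_s$. It is orthogonal to the other types. On it $K=\hat K\otimes\delta$, where $\delta$ is the symmetric invariant form of $8_s$. The fields anticommute, so
\[
\hat K(-\omega)^T=-\hat K(\omega).
\]
As $J$ commutes with $\Spin(8)$, the corresponding block of $G_0$ is a regular generalised inverse. By Lemma 3, $\hat K$ and $\hat K^{(0)}$ have the same generic rank $\rho$. With respect to $M=M_{>0}\oplus M_{<0}$, the matrix $\hat K^{(0)}$ is off-diagonal, with blocks $a(\omega)$ and $-a(-\omega)^T$. So $\rho$ is even.

The polynomial zero modes of $\hat K$ form a direct summand of the module $M[\omega]$. Hence there is a polynomial matrix $E$, with polynomial inverse, such that
\[
E(-\omega)^T\hat K(\omega)E(\omega)=\tilde K(\omega)\oplus0,
\]
where $\tilde K$ is of size $\rho$ and $\det\tilde K\neq0$. The variables in the second summand are pure gauge. The number of independent solutions for the others is the degree of $\det\tilde K$. Since $\det\tilde K(-\omega)=(-1)^\rho\det\tilde K(\omega)$, this degree is even. The argument for $8_c$ is the same. \QED

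The $N=1$ and type IIA superparticles have multiplicity one. No action of this kind, real or complex, reproduces their modes.

\section{The superparticle and the superstring}

\subsection{The light-cone vector of a gauge}

For the BS and GS actions we can say more. The gauge may now be non-local and depend explicitly on the worldvolume coordinates. The trivial variables may have arbitrary values on the stationary surface.

For the BS action, at any solution with $\theta=0$ and $P\neq0$, the Hessian of $\theta$ is
\begin{equation}
K=\Psl\otimes\cD,\label{KD}
\end{equation}
with $\cD$ proportional to $\partial_t$. For the GS action, take the pointlike solution $X=P\tau$, $\theta=0$ with flat worldsheet metric, or any of its transforms under reparametrisations and Weyl rescalings. The Virasoro constraints reduce to $P^2=0$. In conformal gauge, the terms of the GS action quadratic in its spinors are proportional to
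\begin{equation}
\theta^1\,\partial_+\slashed X\,\partial_-\theta^1+\theta^2\,\partial_-\slashed X\,\partial_+\theta^2 .\label{GSquad}
\end{equation}
So each spinor again has a Hessian (\ref{KD}), with a non-zero first order operator $\cD$.

\st{Theorem 5} {\em Every gauge which has propagators at a point $z$ over one of these solutions determines a null vector $n(z)$ with $n\cdot P=1$. If a Lorentz transformation $\Lambda$ preserves the gauge, then $n(\Lambda z)=\Lambda n(z)$.

In particular, the Lorentz transformations which fix both $z$ and the gauge lie in a group $\Spin(D-2)$. If the gauge is Lorentz invariant, the points over the given classical solution at which it has propagators form a product with $\mathbb R^{D-2}$.}

\pf The $\theta\theta$ block of $G_0$ is a matrix $G^{\alpha\beta}$ of operators on the worldvolume. Choose a function $v$ and a linear functional $u$ with $u(\cD v)=1$. Define the numerical matrix
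\[
Y^{\alpha\beta}=u(\cD\,G^{\alpha\beta}\,\cD v).
\]
Lemma 1 gives $\Psl Y\Psl=\Psl$. So $Y\Psl$ is a projector, and its trace is $\nu=\rank\Psl$. Put
\begin{equation}
m^\mu=\frac1\nu\,{\rm Re}\big(\gamma^\mu_{\alpha\beta}Y^{\beta\alpha}\big)\ ;\qquad
n^\mu=m^\mu-\half m^2P^\mu .\label{nvec}
\end{equation}
Then $m\cdot P=1$, and therefore $n\cdot P=1$ and $n^2=0$. Covariance follows from Lemma 1, since $u$, $v$ and $\cD$ are Lorentz scalars.

The stabiliser of $P$ and $n$ is $\Spin(D-2)$. The null rotations fix the classical solution, and act simply transitively on the null vectors with $n\cdot P=1$. For an invariant gauge, each point is thus obtained by a unique null rotation from a point with a prescribed value of $n$. \QED

The points in the last statement differ only in their trivial variables. A Lorentz invariant gauge therefore leaves at least $D-2$ non-compact directions unfixed. If the trivial variables transform linearly, it has no propagators where they vanish.

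\subsection{The superparticle}

The bound of Theorem 3 is attained in $D=10$. Fix $g=1$ as in \cite{VP}. In the spinor sector use (\ref{Psi}) with $Z_s=\Psl$ and $W_s=\slashed n$, where $P$ is the field and $n$ is a function of the bosonic fields. As the spinors vanish at the solution, only the values of $P$ and $n$ there enter the Hessian. Suppose that $n^2=0$ and $n\cdot P\neq0$ at the solution. The relation
\[
\slashed n\Psl+\Psl\slashed n=2\,n\cdot P
\]
shows that $A_s=\im\slashed n$ and $B_s=\im\Psl$ satisfy (\ref{WZ}) and the hypotheses of Lemma 2. The choice $n=(P^0,-\vec P)$ gives a gauge on the whole cone with symmetry group $\Spin(9)$.

The unfixed directions of Theorem 5 also occur. Add a commuting vector $y$ and an antighost $\bar\psi$, with trivial terms $y^*\cdot\psi+\bar\psi^*\cdot\lambda$. Add $\bar\psi\cdot\dot y$ to $\Psi$, and take $n=2(y\cdot P)y-y^2P$. This gauge is Lorentz invariant, and has propagators at any constant $y$ with $y\cdot P\neq0$. The constant mode of $y$ remains undetermined and acts as a light-cone direction. This is the mechanism of the harmonic formulations \cite{harm}.

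The doubly infinite symmetric superparticle (DISP) of \cite{BKVP,VP} has a Lorentz invariant gauge fixed action with a constant non-singular kinetic matrix. By Lemma 1 and Theorem 5, no covariant canonical transformations and trivial variables lead from the BS action to this one. By Theorems 3 and 4, its infinite set of classical spinors cannot be replaced by a finite one which reproduces the linearised physical modes.

\subsection{The Green-Schwarz superstring and the light-cone gauge}

At $X=P\tau$, the Hessian of (\ref{GSquad}) consists of the blocks $(\omega\mp k)\Psl$. Its signature is non-zero for all $|\omega|>|k|$. So the GS action has no covariant gauge at the solutions which describe its massless states. This proves that a covariant gauge there requires a modified action, as was expected in \cite{VP}. Theorem 3 adds that no real action with finitely many spinors will do, if it has the same physical modes at a massless solution.

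In the semi-light-cone gauge $\slashed n\theta=0$ one has $Y=\slashed n/(2n\cdot P)$, and (\ref{nvec}) returns the normalised light-cone vector. Theorem 5 says that every other gauge contains such a vector too. The anomalies of the semi-light-cone gauge discussed in \cite{VP} can therefore not be compared, around these solutions, with those in a gauge which is free of any light-cone direction.

\section{Conclusions}

A covariant gauge exists exactly when the linearised gauge complex has covariant generalised inverses. When it exists, the standard BV pyramid suffices, and no other choice of trivial variables can do better. At a massless solution the condition is properness in the limit $P\to0$. If it fails, a gauge on the light cone keeps at most the rotation group.

Physical spinors of definite norm violate the condition, because they force a non-zero signature on the Hessian, while a boost invariant form on spinors has signature zero. By Theorem 3, a real covariant formulation of the massless superparticle or superstring, with the usual translation invariant propagators, must have at least one of the following features.
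\begin{itemize}
\item It has infinitely many classical spinor components, as in \cite{BKVP,LS}.
\item Its background contains a commuting spinor, or breaks every null rotation, as in \cite{tw,GPP,Ber,harm}.
\item Its linearised field equations do not select spinor modes of definite norm, as happens with the bilinear constraints of \cite{Sie}.
\end{itemize}
Our results concern the existence of propagators. They do not decide whether a formulation in one of these classes has the correct quantum cohomology, or is free of anomalies.

\end{document}
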